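# No-Regret Bayesian Recommendation to Heterogeneous Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a platform that repeatedly persuades users whose preferences depend on an observed context. Each user's utility is linear in known features of the state and the action, with an unknown $d$-dimensional coefficient vector. An adversary chooses the features, the prior, the action set and the platform's utility in every round. The platform observes only the response to the one signal that is realized.

Under a margin condition, which we show is necessary, the optimal Stackelberg regret is $\Theta(d\log\log T)$ up to an additive term that does not depend on the horizon $T$. Neither term depends on the number of states or actions. With two actions, an efficient policy attains this rate without side information, which answers the contextual question of Feng, Tang and Xu (2022). With many actions, the additive term is polynomial and the policy is efficient if the platform knows, for each action, one signal that induces it. Without that knowledge the additive term must be exponential in $d$. The many-action upper bounds extend to contextual Stackelberg games and contract design.

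## 1. Introduction

A recommendation is useful to a platform only if the user finds it in his interest to follow it. Bayesian persuasion (Kamenica and Gentzkow 2011) tells the platform how to recommend when she knows the user's preferences. When she does not, she must learn them from his responses.

Feng, Tang and Xu (2022) showed that this learning can be very cheap. If all users are identical and choose between two actions, the regret over $T$ rounds grows only as $\log\log T$. They asked whether this extends to users whose utilities are linear in an observed context, and they left users with more than two actions as a further open direction. Both features are present in most applications.

**Example 1 (Video feeds).** A platform privately evaluates a video and labels it. The viewer may skip it, watch it, share it or subscribe to its creator. His payoff from each option depends on the video's quality and on his own profile. The platform may never see the same profile twice, so she cannot spend an exploration phase on it.

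There are two reasons to doubt that $\log\log T$ survives. First, the known policies repeat a signaling scheme until an informative signal happens to be realized, which is impossible when the instance changes every round. Second, the analogous extension fails in a neighboring model. Contextual pricing has doubly logarithmic regret, but its generalization to contracts has polynomial regret as soon as the agent has three actions (Feng, Ma, Peng and Wan 2025).

### 1.1. Our Contributions and Techniques

Table 1 summarizes the results. An *anchor* for an action is a signal that can be sent with probability $p$ and makes that action best by a margin $D$. With two actions we use a single parameter $\gamma$, the value of the option to watch for a fully informed user.

| Setting | Upper bound | Lower bounds |
|---|---|---|
| Any number of actions, known anchors | $O(d\log\log T+\frac dp\log\frac{2d}D)$ [Theorem 1] | $\Omega(d\log\log T)$, $\Omega(\frac dp)$, $\Omega(d\log\frac1D)$ |
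| Two actions, no known anchor | $O(d\log\log T+\frac d\gamma\log 2d)$ [Theorem 2] | $\Omega(d\log\log T)$, $\Omega(\frac{d}{\gamma\log(1/\gamma)})$ |
| Any number of actions, unknown anchors | $O(d\log\log T+\frac1p(\frac3D)^d)$ [Proposition 1] | $\Omega(d\log\log T)$, $(1/D)^{\Omega(d)}$ |
| No margin | $T$ | $\Omega(T)$ |

*Table 1. Regret bounds. The lower bounds and their parameter ranges are in Theorem 4.*

**Known anchors.** Our policy plans optimistically and then repairs the plan. It computes the best scheme for the most favorable parameter still consistent with the data. It then mixes each signal with its anchor until the recommendation is just barely safe.

**Theorem (Informal).** *With known anchors, the regret is $O(d\log\log T)$ plus a horizon-free term nearly linear in $d$, for any number of states and actions.*

The key observation is that an expensive repair is always stopped by an incentive constraint about which the platform is very uncertain. The user's response then reduces her uncertainty, whichever action he takes. A signal's cost and the chance of learning from it are both proportional to its probability. The platform therefore never has to wait for a particular signal.

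**Unknown anchors.** With two actions the platform can use states that merely look safe in place of an anchor. The danger is that a pooled signal is accepted for the wrong reason, because the state she believes bad is in fact the good one. We detect this by also sending a slightly *more* conservative copy of each signal, which is rejected when the roles are reversed.

**Theorem (Informal).** *With two actions, an efficient policy attains the same rate without knowing an anchor.*

With four actions the rate $d\log\log T$ persists, but not knowing the anchors costs an additive term exponential in $d$.

**Computation.** Optimistic planning is a bilinear problem. We replace it with one linear program that has several signals for each action.

**Theorem (Informal).** *With known anchors, an efficient policy attains the same leading term and loses at most a factor $O(d)$ in the additive term.*

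### 1.2. Related Work

First, our work belongs to the literature on online persuasion (Castiglioni et al. 2020). For identical users, two actions and $m$ states, Feng, Tang and Xu (2022) obtain regret $O(m2^m\log\log T)$ and $\mathrm{poly}(m\log T)$, and they need no margin. Li and Lin (2025) learn an unknown prior with known utilities, obtaining $O(\log T)$ in general and $O(\log\log T)$ for two actions. Pan et al. (2026) obtain $O(\log\log T)$ with many actions when the only unknown is a scalar bias, with a contextual extension under a regularity assumption. Regret $\tilde O(\sqrt T)$ is known when both prior and utilities are unknown (Bacchiocchi et al. 2024), and for contexts with finitely many known receiver types (Balcan et al. 2025). We know of no earlier polylogarithmic bound for persuasion with adversarial contexts and an unknown multidimensional utility.

Second, we build on contextual pricing (Kleinberg and Leighton 2003, Paes Leme and Schneider 2018). The potentials in Section 2.3, namely volumes of the knowledge set enlarged at doubly exponential scales, are adapted from Liu, Paes Leme and Schneider (2021), who prove regret $O(d\log\log T+d\log d)$. In pricing, the adversary supplies one direction per round and the seller always observes the outcome. Here the platform chooses among many directions, each signal faces many constraints, and only one signal is tested. Feng, Ma, Peng and Wan (2025) use optimism for contextual contracts and prove an $\Omega(T^{1/2-1/(2d)})$ lower bound based on actions that cannot be induced. Our exponential lower bound borrows their spherical-code idea, but keeps every action inducible.

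Third, mixing with a strictly inducing signal is a standard way to make a scheme robust (Zu, Iyer and Xu 2021, Gan et al. 2023, Lin and Chen 2024, Li and Lin 2025). We choose the amount of mixing separately for each signal, so that the mixing also does the exploration.

## 2. Preliminary

### 2.1. Basic Setup

Fix a norm $\|\cdot\|$ on $\mathbb R^d$ with unit ball $B$ and dual norm $\|\cdot\|_*$, and a horizon $T\ge16$. A vector $w^*\in B$ is hidden from the platform (she). Each round proceeds as follows, and we omit the round index.

1. An adversary who knows $w^*$ and the history reveals a *context*. It consists of a finite state set $\Theta$, a prior $\lambda$, a finite action set $A$, a platform utility $\xi:\Theta\times A\to[0,1]$, and features $\phi:\Theta\times A\to\mathbb R^d$ with $\|\phi(i,a)-\phi(i,b)\|_*\le1$.
2. The platform commits to a signaling scheme. A state is drawn from $\lambda$ and a signal is realized.
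3. The user (he), whose utility is $\langle w^*,\phi(i,a)\rangle$, takes a best action under his posterior. Ties may be broken arbitrarily.
4. The platform observes the action and collects her utility.

We identify a signal with the vector $x\in\mathbb R_+^\Theta$ of joint probabilities of each state and that signal. Its probability is $|x|=\sum_ix(i)$ and its posterior is $x/|x|$. A scheme is a finite family of signals summing to $\lambda$. Define the linear maps
$$u_a(x)=\sum_i x(i)\,\xi(i,a),\qquad g_{ab}(x)=\sum_i x(i)\,\big(\phi(i,a)-\phi(i,b)\big).$$
Action $a$ is a best response to $x$ if and only if $\langle w^*,g_{ab}(x)\rangle\ge0$ for all $b$.

**Remark 1.** In the model proposed by Feng, Tang and Xu (2022), the gain from watching in state $i\in[m]$ is $\langle w_i,\boldsymbol x_t\rangle$ for a context $\boldsymbol x_t\in\mathbb R^{d_0}$. Stacking the vectors $w_i$ gives a special case of our model with $d=md_0$.

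We call a policy *efficient* if each round uses polynomially many, in $d,|\Theta|,|A|,T$ and $\log(1/D)$, of the following operations: arithmetic, solving a linear program of polynomial size, and linear optimization over or uniform sampling from an explicitly given convex set. These are standard polynomial-time tasks (see Bertsimas and Vempala 2004). We do not track bit lengths.

### 2.2. Stackelberg Regret and Benchmark

Let $A^+$ be the set of actions $a$ for which $\xi(\cdot,a)$ is not identically zero. By the revelation principle, the best payoff against a known parameter $w$, with ties broken in the platform's favor, is
$$\mathrm{OPT}(w)=\max\Big\{\sum_{a\in A^+}u_a(x_a):\ x_a\ge0,\ \sum_{a\in A^+}x_a\le\lambda,\ \langle w,g_{ab}(x_a)\rangle\ge0\ \ \forall a\in A^+,\,b\in A\Big\}.\tag{1}$$

**Definition 1.** The *Stackelberg regret* is the expected sum over all rounds of $\mathrm{OPT}(w^*)$ minus the platform's utility.

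Some margin is necessary for sublinear regret (Theorem 4(ii)). We use the following form.

**Definition 2.** Let $p,D\in(0,1]$. A posterior $\mu_a$ is a *$(p,D)$-anchor* for action $a$ under $w$ if $p\mu_a\le\lambda$ and $\langle w,g_{ab}(\mu_a)\rangle\ge D$ for all $b\ne a$.

For example, a state of probability at least $p$ in which the user clearly wants to watch is an anchor for watching. Actions outside $A^+$, such as skipping, never need one. The platform knows the margin parameters in each result below.

### 2.3. A Subroutine for Checking Safety

The platform maintains a *knowledge set* $K$, initially $B$. When the user takes action $a$ at posterior $\mu$, she intersects $K$ with the halfspaces $\langle w,g_{ab}(\mu)\rangle\ge0$, $b\in A$. Thus $K$ is compact and convex, and it contains both $0$ and $w^*$. For $\|g\|_*\le1$, let
$$s(g)=\max_{w\in K}|\langle w,g\rangle|.$$

Fix a parameter $0<\beta\le1/(64d)$ and set $\varepsilon_k=\beta^{2^k}$ for $k\ge0$. Define quantiles $q_k$ and weights $\omega_k$ by
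$$(q_k,\omega_k)=(\tfrac14,\,1)\ \text{ for }k\le3,\qquad (q_k,\omega_k)=(\varepsilon_{k-4},\,\varepsilon_{k-3})\ \text{ for }k\ge4 .$$
Let $L=O(\log\log T)$ be the least $k\ge4$ with $\omega_k\le1/T$, and let $\tau=\varepsilon_{L+1}$.

The *level* of $g$ is the least $k<L$ with $s(g)>\varepsilon_k$, or $L$ if there is none. Write $\omega(g)$ for the weight of that level. At a level $k\ge4$ we have $s(g)\le\varepsilon_{k-1}=\omega_k^4$. Hence
$$\omega(g)\ge\min\{1,s(g)/\beta\},\qquad\text{and}\qquad s(g)+\tau\le2\omega(g)^4\ \text{ whenever }\omega(g)<1.\tag{2}$$

Let $M_k=K+\varepsilon_{k+1}B$. Let $F_k(g)$ be the fraction of the volume of $M_k$ on which $\langle w,g\rangle\le2\varepsilon_{k+1}$.

> **Procedure 1: CheckSafe$(g)$.** Let $k$ be the level of $g$. Return *unsafe* if $k=L$ or $F_k(g)>q_k$. Return *safe* if $k<L$ and $F_k(g)<q_k/2$. Otherwise return either label.

Since $q_k\ge T^{-1/2}$ for $k<L$, polynomially many samples suffice to compute a label. We take the total failure probability of all sampling in a round to be at most $1/T$. Failures add at most $1$ to the regret, and we ignore them from now on.

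Let $V_k=\ln\big(\mathrm{Vol}(M_k)/\mathrm{Vol}(\varepsilon_{k+1}B)\big)$, and define two potentials
$$\Phi=\sum_{k<L}\frac{V_k}{\ln(1/q_k)},\qquad \Psi=\sum_{k<L}4^{5-k}\,V_k .$$
The first pays for disobeyed recommendations and the second pays for caution. Each $V_k$ is nonnegative, can only decrease as $K$ shrinks, and is at most $d\ln(2/\varepsilon_{k+1})\le2^{k+2}d\ln(1/\beta)$. Therefore
$$\Phi=O\big(d\log\log T+d\log(1/\beta)\big),\qquad\Psi=O\big(d\log(1/\beta)\big).\tag{3}$$
We write $\Delta\Phi$ and $\Delta\Psi$ for the decreases when $K$ is replaced by a subset $K'$.

**Lemma 1.** *Let $w$ be uniform on a compact convex set $M\subset\mathbb R^d$, on which $\langle\cdot,g\rangle$ ranges over an interval of length $W>0$. Then $\langle w,g\rangle$ has density at most $d/W$.*

*Proof.* Work in the affine hull of $M$, and consider a section of $M$ at which the density is $f$. Form the two cones over this section with apexes at a minimizer and a maximizer of $\langle\cdot,g\rangle$. They lie in $M$ and occupy a fraction at least $fW/d$ of it. ∎

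**Lemma 2.** *Let $g$ have level $k<L$, and let $K'\subseteq K$ be nonempty, compact and convex.*

*(a) If $g$ is safe and $\langle w,g\rangle\le\varepsilon_{k+1}$ on $K'$, then $\Delta\Phi\ge1$ and $\Delta\Psi\ge4^{5-k}$.*

*(b) If $g$ is unsafe and $\langle w,g\rangle\ge-\varepsilon_{k+1}$ on $K'$, then $\Delta\Psi\ge\omega_k$.*

*Proof.* (a) On $K'+\varepsilon_{k+1}B$ we have $\langle w,g\rangle\le2\varepsilon_{k+1}$. Since $F_k(g)\le q_k$, the term $V_k$ drops by at least $\ln(1/q_k)\ge1$.

(b) Since $0\in K$, the range of $\langle\cdot,g\rangle$ on $M_k$ has length at least $s(g)>\varepsilon_k$. By Lemma 1, the slab $|\langle w,g\rangle|\le2\varepsilon_{k+1}$ holds a fraction at most $4d\varepsilon_k\le q_k/4$ of $M_k$. Since $F_k(g)\ge q_k/2$, a fraction at least $q_k/4$ has $\langle w,g\rangle<-2\varepsilon_{k+1}$. This part is disjoint from $K'+\varepsilon_{k+1}B$, so $\Delta\Psi\ge4^{4-k}q_k$. This is at least $1$ for $k\le3$, and at least $q_k^2=\omega_k$ for $k\ge4$. ∎

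A posterior $\mu$ is *safe for $a$* if $g_{ab}(\mu)$ is safe for every $b\ne a$. A *witness* for such a posterior is an unsafe vector $g$ with $\|g-g_{ab}(\mu)\|_*\le\tau$ for some $b\neq a$. It certifies that $\mu$ is only barely safe.

**Lemma 3.** *Suppose the realized posterior $\mu$ is safe for $a$. If the user does not take $a$, then $\Delta\Phi\ge1$. If $\mu$ has a witness $g$, then $\Delta\Psi\ge\omega(g)-1/T$, whichever action he takes.*

*Proof.* Let $a'$ be the action taken and $K'$ the updated set. If $a'\ne a$, then $g_{aa'}(\mu)$ is safe and $\langle w,g_{aa'}(\mu)\rangle\le0$ on $K'$. Lemma 2(a) gives the first claim.

For the second claim, let $k$ be the level of $g$. The case $k=L$ is trivial, so assume $k<L$. We have $g_{ab}=g_{aa'}+g_{a'b}$, and $\langle w,g_{a'b}(\mu)\rangle\ge0$ on $K'$. Therefore
$$\langle w,g\rangle\ge-s(g_{aa'}(\mu))-\tau\quad\text{on }K'.$$
If $s(g_{aa'}(\mu))\le\varepsilon_{k+2}$, which covers $a'=a$, the right side is at least $-2\varepsilon_{k+2}\ge-\varepsilon_{k+1}$, and Lemma 2(b) applies. Otherwise $g_{aa'}(\mu)$ has level at most $k+2$, and Lemma 2(a) gives $\Delta\Psi\ge4^{3-k}\ge\omega_k$. ∎

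## 3. Plan-and-Repair Policy for Known Anchors

In this section each context comes with a $(p,D)$-anchor $\mu_a$ under $w^*$ for every $a\in A^+$. We take $\beta\le D$. At the start of each round the platform adds the valid constraints $\langle w,g_{ab}(\mu_a)\rangle\ge0$ to $K$, which can only lower the potentials.

### 3.1. Repairing a Plan

For a posterior $\nu$ and an action $a\in A^+$, let $\nu_\theta=(1-\theta)\nu+\theta\mu_a$.

The posterior $\nu_\theta$ is safe for $a$ whenever $\theta\ge1-\tau/2$. Indeed, $g=g_{ab}(\nu_\theta)$ is then within $\tau$ of $g_{ab}(\mu_a)$. So $s(g)\ge D-\tau>\varepsilon_1$, and $\langle w,g\rangle\ge-\tau$ on $K$. If $g$ were unsafe, Lemma 2(b) with $K'=K$ would give $0\ge1$.

> **Procedure 2: Repair$(\nu,a)$.** If $\nu$ is safe for $a$, return $\theta=0$. Otherwise bisect $[0,1-\tau/2]$ to find $\theta'<\theta\le\theta'+\tau/2$ such that $\nu_\theta$ is safe for $a$ and $\nu_{\theta'}$ is not. Return $\theta$.

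In the second case, some vector $g_{ab}(\nu_{\theta'})$ is a witness for $\nu_\theta$. To *repair a signal* $x$ with posterior $\nu$, we add $\frac{\theta|x|}{1-\theta}\mu_a$ to it, which changes its posterior to $\nu_\theta$.

The next lemma bounds the regret of any plan whose repairs are matched by uncertainty.

**Lemma 4.** *Let $(x_\sigma,a_\sigma)$ be finitely many nonzero signals and actions in $A^+$, with $\sum_\sigma x_\sigma\le\lambda$ and $\sum_\sigma u_{a_\sigma}(x_\sigma)\ge\mathrm{OPT}(w^*)$. Let $y_\sigma=x_\sigma+\alpha_\sigma\mu_{a_\sigma}$ with $\alpha_\sigma\ge0$. Suppose the posterior of $y_\sigma$ is safe for $a_\sigma$ and, whenever $\alpha_\sigma>0$, has a witness $g_\sigma$ with*
$$\alpha_\sigma/|y_\sigma|\le\big(s(g_\sigma)+\tau\big)/\beta.\tag{4}$$
*Put $Z=1+\sum_\sigma\alpha_\sigma/p$. Then the signals $y_\sigma/Z$, together with one signal for the remaining mass, form a scheme. Its expected regret is at most $\mathbb E[\Delta\Phi]+(\mathbb E[\Delta\Psi]+2/T)/p$.*

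*Proof.* The vector $\sum_\sigma y_\sigma/Z$ is a convex combination of $\sum_\sigma x_\sigma$ and the vectors $p\mu_{a_\sigma}$, so it is at most $\lambda$.

If the user obeyed every signal $y_\sigma/Z$, the platform would earn at least $\mathrm{OPT}(w^*)/Z$. This falls short of $\mathrm{OPT}(w^*)\le 1$ by at most
$$\frac{Z-1}{Z}=\frac1p\sum_\sigma\frac{|y_\sigma|}{Z}\cdot\frac{\alpha_\sigma}{|y_\sigma|}.$$
Here $|y_\sigma|/Z$ is the probability of signal $\sigma$. Suppose $\alpha_\sigma>0$. Since $\alpha_\sigma/|y_\sigma|\le1$ and $\tau/\beta\le1/T$, (2) and (4) give $\alpha_\sigma/|y_\sigma|\le\omega(g_\sigma)+1/T$. By Lemma 3, this is at most $\Delta\Psi+2/T$ whenever $\sigma$ is realized.

Finally, disobedience costs at most $1$ and forces $\Delta\Phi\ge1$. ∎

### 3.2. Towards $O(d\log\log T)$ Regret

> **Algorithm 1: Plan-and-Repair.** Set $\beta=D/(64d)$. In each round:
> 1. Among all $w\in K$ under which every $\mu_a$ is a $(p,D)$-anchor, choose $\hat w$ maximizing $\mathrm{OPT}(w)$. Let $(x_a)$ solve (1) for $\hat w$.
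> 2. Repair each nonzero $x_a$ for action $a$.
> 3. Commit to the scheme of Lemma 4, observe the action, and update $K$.

**Theorem 1.** *With known $(p,D)$-anchors, Algorithm 1 has regret*
$$O\Big(d\log\log T+\frac dp\log\frac{2d}{D}\Big).$$

*Proof.* The maximum in step 1 exists by compactness. Since $w^*$ is a candidate, the plan has value at least $\mathrm{OPT}(w^*)$.

Suppose the repair of $x_a$, with posterior $\nu$, returns $\theta>0$ and the witness $g=g_{ab}(\nu_{\theta'})$. Under $\hat w$, action $a$ is a best response at $\nu$ and has margin $D$ at $\mu_a$. As $\hat w\in K$,
$$s(g)\ge\langle\hat w,g\rangle\ge\theta'D .$$
The anchor's share of the repaired signal is $\theta\le\theta'+\tau\le(s(g)+\tau)/\beta$, which is (4). Now sum Lemma 4 over all rounds and apply (3). ∎

## 4. Recommendation with Unknown Anchors

### 4.1. Users with Two Actions

Let $A=\{0,1\}$, with $\xi(i,0)=0$ and $\xi(i,1)=\xi_i\in[0,1]$. Write $g_i=\phi(i,1)-\phi(i,0)$ and $\delta_i=\langle w^*,g_i\rangle$, with positive and negative parts $\delta_i^+$ and $\delta_i^-$. We say a signal is *accepted* if the user takes action $1$. Our only assumption is that in every round
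$$S:=\sum_i\lambda(i)\,\delta_i^+\ \ge\ \gamma>0.\tag{5}$$
This is a quantitative form of Assumption 1 of Feng, Tang and Xu (2022). The platform knows neither the signs nor the order of the $\delta_i$.

**Overview of the algorithm.** Each unsafe state is pooled with safe states, two states at a time, in barely safe proportions. A transportation program with an exploration bonus chooses the pairs. Half of each pool is sent as it is. The other half is sent with slightly less of the unsafe state, as a check that the two states have the roles the platform believes.

> **Algorithm 2: Pair-and-Check.** Set $\beta=1/(64d)$. In each round:
> 1. Let $P$ be the set of states $j$ with $g_j$ safe, and let $Q=\Theta\setminus P$.
> 2. Take a uniform grid on $[0,1]$ with $\lceil2/\tau\rceil$ steps. For $i\in Q$ and $j\in P$, let $r_{ij}>0$ be the least grid point such that $(1-r)g_i+rg_j$ is safe at every grid point $r\ge r_{ij}$. Let $g^{ij}$ be this vector at $r_{ij}$. The preceding grid point gives a witness, whose weight we denote by $\omega_{ij}$.
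> 3. Choose $y\ge0$ to maximize $\sum_{ij}y_{ij}\big[(1-r_{ij})\xi_i+\omega_{ij}/\gamma\big]$ subject to $\sum_jy_{ij}(1-r_{ij})\le\lambda(i)$ and $\sum_iy_{ij}r_{ij}\le\lambda(j)$.
> 4. For each pair $(i,j)$, send a *main* signal with masses $\frac{y_{ij}}2\,(1-r_{ij},\,r_{ij})$ on the two states, and a *check* signal with masses $\frac{y_{ij}}2\big((1-\frac{\omega_{ij}}2)(1-r_{ij}),\,r_{ij}\big)$. On all remaining mass, reveal the state. Update $K$.

The grid has polynomial size because $1/\tau\le\max\{64d,T\}^{32}$. So the policy is efficient.

**Theorem 2.** *Under (5), Algorithm 2 has regret $O\big(d\log\log T+\frac d\gamma\log 2d\big)$.*

Write $Y(y)=\sum_{ij}y_{ij}\omega_{ij}$ and $S_Q=\sum_{i\in Q}\lambda(i)\delta_i^+$, and let
$$U(y)=\sum_{j\in P}\lambda(j)\xi_j+\sum_{ij}y_{ij}(1-r_{ij})\xi_i .$$
By (2), we have $s(g^{ij})\le2\omega_{ij}^4$ when $\omega_{ij}<1$, and hence $s(g^{ij})\le\omega_{ij}$ in all cases.

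**Lemma 5.** *The solution $y$ of step 3 satisfies $\mathrm{OPT}(w^*)-U(y)\le(Y(y)+S_Q)/\gamma$.*

*Proof.* Step 3 maximizes $U+Y/\gamma$, so it suffices to exhibit one feasible $y$ with this property. Let $x^*$ be the optimal accepted signal in (1). Its incentive constraint gives $\sum_ix^*(i)\delta_i^-\le S$.

For $j\in P$ put $f_j=\lambda(j)\delta_j^+/S$. We choose column $j$ of $y$ and a number $\kappa_j\in[0,1]$, within the capacity of state $j$, so that
$$y_{ij}(1-r_{ij})=\kappa_jf_j\,x^*(i)\ \ \forall i\in Q,\qquad(1-\kappa_j)f_jS\le\sum_iy_{ij}\omega_{ij}.\tag{6}$$
There are three cases.

- If $f_j=0$, take the zero column and $\kappa_j=0$.
- If $f_j>0$ and $r_{ij}=1$ for some $i$, take $\kappa_j=0$, $y_{ij}=\lambda(j)$ for that $i$, and zero elsewhere. Then (6) holds because $\delta_j\le s(g^{ij})\le\omega_{ij}$.
- Otherwise, define the column by the equalities in (6), with $\kappa_j\le1$ as large as the capacity of $j$ allows. If $\kappa_j<1$, that capacity is exhausted. Since $r_{ij}\delta_j\le\omega_{ij}+(1-r_{ij})\delta_i^-$, we get
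$$f_jS=\sum_iy_{ij}r_{ij}\delta_j\le\sum_iy_{ij}\omega_{ij}+\kappa_jf_jS .$$

Let $f=\sum_j\kappa_jf_j\le1$. Each $i\in Q$ is used with mass $fx^*(i)\le\lambda(i)$, so $y$ is feasible and $U(y)\ge\mathrm{OPT}(w^*)-(1-f)$. Since $\sum_jf_j=1-S_Q/S$, (6) gives $1-f\le(S_Q+Y(y))/S$. ∎

*Proof of Theorem 2.* Fix a round and write $Y=Y(y)$.

**Cost of the round.** Consider the main signals, the check signals and the revealed states of $P$. At each of their posteriors $\mu$, the vector $g_{10}(\mu)$ is within $\tau$ of a safe vector. For check signals this follows from the definition of $r_{ij}$. By Lemma 2(a), rejection of any of these signals gives $\Delta\Phi\ge1$. If all were accepted, the platform would earn at least $U(y)-Y/4$. By Lemma 5, the expected regret of the round is at most
$$\mathbb E[\Delta\Phi]+\big(\tfrac54Y+S_Q\big)/\gamma.\tag{7}$$

Let $\zeta_{ij}=(1-r_{ij})\delta_i^+$, and call a pair *reversed* if $\zeta_{ij}>4\omega_{ij}$. Let $G$ be the sum of $y_{ij}\zeta_{ij}$ over reversed pairs. Let $R$ be the sum over $i\in Q$ of $\delta_i^+$ times the revealed mass of $i$. Then
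$$S_Q\le R+\sum_{ij}y_{ij}\zeta_{ij}\le R+4Y+G.\tag{8}$$
We charge $Y$, $R$ and $G$ to three different kinds of signal.

**Main signals.** The main signal of $(i,j)$ has probability $y_{ij}/2$. By Lemma 3 it yields $\Delta\Psi\ge\omega_{ij}-1/T$.

**Revealed states.** A revealed state $i\in Q$ with $\delta_i>0$ is accepted. By Lemma 2(b) and (2), it yields $\Delta\Psi\ge\omega(g_i)-1/T\ge\delta_i-1/T$. The term $1/T$ covers level $L$.

**Check signals.** Consider a reversed pair, and write $r,\omega,\zeta$ for its parameters. Since $\omega<1/4$, we have $\omega=\varepsilon_{k-3}$ for some $4\le k\le L$, and $s(g^{ij})\le2\omega^4$. The check signal has probability at least $y_{ij}/4$. Its comparison vector is a positive multiple of
$$g^{ij}-\tfrac\omega2(1-r)\,g_i .$$
The inner product of this vector with $w^*$ is at most $2\omega^4-\omega\zeta/2<0$, so the user rejects. Afterwards every $w\in K'$ satisfies
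$$\langle w,g_i\rangle\ge-\frac{2\omega^4}{\frac\omega2(1-r)}\ge-\omega^2=-\varepsilon_{k-2},$$
where we used $1-r\ge\zeta>4\omega$. The unsafe vector $g_i$ has $s(g_i)\ge\delta_i>\varepsilon_{k-3}$, so its level is at most $k-3$. Lemma 2(b) therefore applies to $g_i$ and gives $\Delta\Psi\ge\omega(g_i)\ge\delta_i\ge\zeta$.

Combining the three cases, $\mathbb E[\Delta\Psi]+1/T\ge Y/2+R+G/4$. By (7) and (8), the round's regret is at most $\mathbb E[\Delta\Phi]+11(\mathbb E[\Delta\Psi]+1/T)/\gamma$. Summing over rounds and applying (3) completes the proof. ∎

### 4.2. Users with Many Actions

**Proposition 1.** *Suppose that in every round each $a\in A^+$ has a $(p,D)$-anchor under $w^*$, unknown to the platform. Then some policy has regret $O\big(d\log\log T+(3/D)^d/p\big)$.*

*Proof.* Modify Algorithm 1 as follows. Maximize $\mathrm{OPT}(w)$ over those $w\in K$ under which anchors exist. Let $\mu_a$ be anchors under the maximizer $\hat w$, and do not add their constraints to $K$.

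Suppose the endpoint $\nu_{1-\tau/2}$ is safe for every planned signal. Then we proceed as before. The per-round bound holds unchanged, because Lemma 4 and the proof of Theorem 1 use the anchors' margin only under $\hat w$.

Otherwise some unsafe $g$ lies within $\tau$ of some $g_{ab}(\mu_a)$. It has $s(g)\ge D-\tau$, and hence $\omega(g)=1$. In this case we *test* the anchor with the scheme $\{p\mu_a,\ \lambda-p\mu_a\}$. With probability $p$ the first signal is realized, and one of two things happens.

- The user takes $a$. Then $\Delta\Psi\ge1$ by Lemma 2(b).
- The user takes $a'\ne a$. Then every surviving $w$ has $\langle\hat w-w,g_{aa'}(\mu_a)\rangle\ge D$, so $\|\hat w-w\|\ge D$.

A $D$-separated subset of $B$ has at most $(3/D)^d$ points, which bounds the number of outcomes of the second kind. The expected number of tests is thus $O\big((d\log(2d/D)+(3/D)^d)/p\big)=O((3/D)^d/p)$, and each costs at most $1$. ∎

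## 5. An Efficient LP-based Algorithm

We return to known anchors and remove the bilinear optimization from Algorithm 1.

**Theorem 3.** *With known $(p,D)$-anchors, an efficient policy has regret*
$$O\Big(d\log\log T+\frac dp\big(d\log2d+\log\tfrac1D\big)\Big).$$

**Overview of the algorithm.** We plan for a single central parameter $c\in K$. A signal may borrow anchor mass for free, provided it lies on an indifference boundary of $c$ and the amount borrowed is bounded by the uncertainty about that boundary. Enumerating the boundary and the direction of uncertainty makes this condition linear.

Set $\eta=1/(180d^2)$ and $\beta=\eta^{d+2}D^2$. In this section we merge levels $0$ to $3$: the level of $g$ is the least $k\in\{3,\dots,L-1\}$ with $s(g)>\varepsilon_k$, or $L$ if there is none. Display (2), Lemmas 2–4 and Procedure 2 remain valid with the same proofs.

We use two standard tools.

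- Call a point of a convex set *deep* if every closed halfspace containing it holds at least a third of the set's volume, measured in its affine hull. The centroid is deep (Grünbaum 1960). With high probability, so is the mean of polynomially many uniform samples (Bertsimas and Vempala 2004).
- Polynomially many linear optimizations find at most $d$ points of $K$ such that every $w\in K$ is a linear combination of them with coefficients in $[-2,2]$ (Awerbuch and Kleinberg 2008). Let $\mathcal V$ consist of these points and their negatives. Then
$$\max_{v\in\mathcal V}\langle v,g\rangle\le s(g)\le2d\max_{v\in\mathcal V}\langle v,g\rangle.\tag{9}$$

Let $c^0$ be a deep point of $M_3$, and choose $c'\in K$ with $\|c'-c^0\|\le\varepsilon_4$. Let $c''$ be a deep point of $K$. Our center is
$$c=c'+\frac{c''-c'}{30d}\in K.$$

**Lemma 6.** *Every safe vector $g$ satisfies $\langle c,g\rangle>\eta\,s(g)$.*

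*Proof.* Let $g$ have level $k<L$, and suppose $\langle c,g\rangle\le\eta s(g)$. We show that $F_k(g)>q_k$. Let $[l,l+W]$ be the range of $\langle\cdot,g\rangle$ on $K$, so that $W\ge s(g)>0$.

If $k=3$, then $\langle c^0,g\rangle\le\eta W+\frac W{30d}+\varepsilon_4\le\frac W{15d}+\varepsilon_4$. By the depth of $c^0$ and Lemma 1, $F_3(g)\ge\frac13-\frac1{15}>\frac14$.

If $k\ge4$, the depth of $c''$ and Lemma 1 give $\langle c'',g\rangle\ge l+\frac W{3d}$. Hence $\langle c,g\rangle\ge l+2\eta W$, and so $l\le-\eta W$. Let $w_0\in K$ attain $l$. The set $(1-\eta)w_0+\eta M_k$ lies in $M_k$, and on it $\langle w,g\rangle\le l+\eta W+\eta\varepsilon_{k+1}\le\varepsilon_{k+1}$. Thus $F_k(g)\ge\eta^d>\beta\ge q_k$. ∎

> **Algorithm 3: LP-based Plan-and-Repair.** In each round:
> 1. For each $\sigma=(a,b,v)\in A^+\times A\times\mathcal V$, introduce variables $x_\sigma\in\mathbb R_+^\Theta$ and $h_\sigma\ge0$. Write $\bar x_\sigma=x_\sigma+h_\sigma\mu_a$.
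> 2. Maximize $\sum_\sigma u_a(x_\sigma)$ subject to $\sum_\sigma x_\sigma\le\lambda$ and, for each $\sigma$,
> $$\langle c,g_{ab'}(\bar x_\sigma)\rangle\ge0\ \ \forall b',\qquad\langle c,g_{ab}(\bar x_\sigma)\rangle=0,\qquad Dh_\sigma\le2d\,\langle v,g_{ab}(\bar x_\sigma)\rangle .$$
> 3. For each nonzero $x_\sigma$, repair $\bar x_\sigma$ for action $a$ to obtain $y_\sigma$. Commit to the scheme of Lemma 4, observe the action, and update $K$.

The choice $b=a$ is allowed, and it forces $h_\sigma=0$.

*Proof of Theorem 3.* We verify the hypotheses of Lemma 4. The anchors are safe, so Lemma 6 gives $\langle c,g_{ab}(\mu_a)\rangle>\eta D$ for $b\ne a$.

**The plan is optimistic.** Let $(x_a^*)$ solve (1) for $w^*$. For each $a$, let $h\ge0$ be the least number such that $a$ is a best response to $\bar x=x_a^*+h\mu_a$ under $c$. If $h=0$, use a type with $b=a$. Otherwise $\langle c,g_{ab}(\bar x)\rangle=0$ for some $b\ne a$, while $\langle w^*,g_{ab}(\bar x)\rangle\ge hD$. By (9), some $v\in\mathcal V$ makes $(x_a^*,h)$ feasible for type $(a,b,v)$. So the program has value at least $\mathrm{OPT}(w^*)$.

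**The repairs satisfy (4).** Fix $\sigma=(a,b,v)$. Let $\nu$ be the posterior of $\bar x_\sigma$, and let $\theta$ be returned by its repair. The anchor's total share of $y_\sigma$ is $\theta+\kappa$, where $\kappa=(1-\theta)h_\sigma/|\bar x_\sigma|$.

If $h_\sigma>0$, then $b\neq a$ and $\langle c,g_{ab}(\nu)\rangle=0$. Applying Lemma 6 to the safe vector $g_{ab}(\nu_\theta)$ gives
$$\theta\ge\langle c,g_{ab}(\nu_\theta)\rangle>\eta\,\langle v,g_{ab}(\nu_\theta)\rangle\ge\eta\Big(\frac{\kappa D}{2d}-\theta\Big).$$
Hence $\kappa\le4d\theta/(\eta D)$, and this also holds when $h_\sigma=0$. In particular the share is zero if $\theta=0$.

If $\theta>0$, the witness $g=g_{ab'}(\nu_{\theta'})$ has $s(g)\ge\langle c,g\rangle\ge\theta'\eta D$. Therefore
$$\theta+\kappa\le\frac{5d\,\theta}{\eta D}\le\frac{5d\,(s(g)+\tau)}{\eta^2D^2}\le\frac{s(g)+\tau}\beta .$$
Lemma 4 and (3) finish the proof, since $\log(1/\beta)=O(d\log2d+\log(1/D))$. ∎

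## 6. Regret Lower Bounds

The following bounds hold for randomized policies with any finite number of signals, even when ties favor the platform. Parts (i)–(iv) use the $\ell_\infty$ norm. Below, $C$ and $c_0$ are positive absolute constants.

**Theorem 4.** *In each of the following settings, every policy has at least the stated worst-case regret.*

*(i) Two states, two actions, a known $(\frac12,\frac14)$-anchor (so $\gamma=\frac18$), $d\ge2$ and $T\ge d^2$: $\ \Omega(d\log\log T)$.*

*(ii) Two states, two actions, a known $(\frac12,D)$-anchor, $d\ge2$ and $D\le\frac14$: $\ \Omega(\min\{T,\,d\log\frac1D\})$. In particular, the regret is linear without a margin.*

*(iii) Known $(p,\frac13)$-anchors, $p\le\frac1{100}$ and $d\ge C\log\frac1p$: $\ \Omega(\min\{T,\,d/p\})$.*

*(iv) Two actions under (5), $\gamma\le\frac1{128}$ and $d\ge C\log\frac1\gamma$: $\ \Omega(\min\{T,\,d/(\gamma\log\frac1\gamma)\})$.*

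*(v) Two states, four actions that each have an unknown $(\frac1{10},D)$-anchor, $d\ge3$ and $D\le\frac1{640}$: $\ \Omega(\min\{\sqrt T,\,(c_0/D)^{(d-2)/2}\})$.*

**Overview of the proof.** Parts (i) and (ii) are reductions from posted pricing. The reduction of Feng, Tang and Xu (2022) uses a state of probability $1/T$, so we give one that keeps the prior uniform. Parts (iii)–(v) hide a profitable signal among many candidates, and are proved in the appendix.

Throughout, the last coordinate of $w^*$ is $1$, which lets us include known terms in the user's utility. Expected regret is nonnegative in every round, so unused rounds can repeat the last context.

A seller who posts price $\rho$ to a buyer of value $v\in[0,1]$ observes $\mathbb 1[\rho\le v]$ and loses $v-\rho\,\mathbb 1[\rho\le v]$. If $v$ is drawn once uniformly from $[0,1]$, every randomized seller loses $\Omega(\log\log n)$ in expectation over $n$ rounds (Kleinberg and Leighton 2003).

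**Lemma 7.** *Consider a round with two equally likely states, $\xi_1=\xi_2=1$, and $(\delta_1,\delta_2)$ a known positive multiple of $(\frac{1+v}4,-1)$. A seller can simulate this round with one posted price. Her expected loss is at most $12$ times the platform's expected regret.*

*Proof.* Let $\bar v=(1+v)/4$, so that $\mathrm{OPT}=(1+\bar v)/2$. Call a signal $x$ *live* if $r=x(2)/x(1)\le\frac12$, and give it the price $\rho=\max\{0,4r-1\}$. A live signal is accepted if and only if $\rho\le v$. All other signals are rejected.

The seller draws a signal conditioned on being live and posts its price. If there is no live signal, she posts any price. With the probability that the scheme sends a live signal, she reports this signal and the buyer's answer to the platform. Otherwise she draws a non-live signal and reports a rejection. She draws the state from the signal's posterior. This simulation is exact.

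The platform's regret is the sum over signals of the nonnegative terms $(1+\bar v)x(1)-|x|\,\mathbb 1[\text{accepted}]$. A live signal has $x(1)\ge\frac23|x|$, so its term is at least $|x|/6$ times the loss of its price. This proves the claim when live signals have total probability at least $\frac12$. Otherwise the regret is at least $\frac58-\frac12>\frac1{12}$, while the seller loses at most $1$. ∎

*Proof of Theorem 4(i).* Let $w^*=(v_1,\dots,v_{d-1},1)$, with the $v_k$ independent and uniform on $[0,1]$. Use $d-1$ blocks of $\lfloor T/(d-1)\rfloor$ rounds. In block $k$, set $g_1=(\mathbf e_k+\mathbf e_d)/4$ and $g_2=-\mathbf e_d$. State $1$ is the anchor. Earlier blocks are independent of $v_k$, so by Lemma 7 each block costs $\Omega(\log\log T)$. ∎

*Proof of Theorem 4(ii).* Let $M=1024$ and $n=\min\{T,\,1+\lfloor\log_M\frac1{4D}\rfloor\}$. Let each $v_k\in[0,1)$ consist of $n$ independent uniform base-$M$ digits.

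Block $k$ has steps $j=0,\dots,n-1$. At step $j$, let $a$ be $v_k$ truncated to $j$ digits, and set
$$g_1=\big(\mathbf e_k+(M^{-j}-a)\mathbf e_d\big)/4,\qquad g_2=-M^{-j}\mathbf e_d .$$
Then $\delta_1\ge D$, and the round has the form of Lemma 7 with $v=M^j(v_k-a)$.

Fix the seller's randomness and the other coordinates. Her price $\rho$ at each step is then determined by the earlier digits and answers. Call a step *cheap* if she loses less than $1/M$. In a cheap step either $v<1/M$ or $\rho\le v<\rho+1/M$, which leaves at most three options for the next digit.

A digit string with at least $n/2$ cheap steps can therefore be decoded from the $n$ answers, the set of cheap steps, one of three options for each cheap step, and the remaining digits. There are at most $12^nM^{n/2}\le M^n/2$ such strings. So the seller's expected loss in the block is at least $n/(4M)$. Using $\min\{d-1,\lfloor T/n\rfloor\}$ blocks proves the claim. ∎

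These two-state instances also lie in the model of Remark 1, with context $(g_1,g_2)$ and vectors $w_1=(w^*,0)$ and $w_2=(0,w^*)$.

## 7. Extensions

**Generalized principal-agent problems.** Following Gan et al. (2022) and Lin and Chen (2024), let the context specify a polytope $X$ of decisions and a polytope $\Lambda\subseteq X$. The principal chooses a finitely supported distribution over $X$ with mean in $\Lambda$. The agent sees the realized decision $\mu$ and best responds, and the principal observes his action. The maps $\xi(\mu,a)\in[0,1]$ and $\phi(\mu,a)$ are affine in $\mu$ and normalized as before. An anchor is a decision with margin $D$ that has probability at least $p$ under some feasible distribution. Persuasion is the case $X=\Delta(\Theta)$ and $\Lambda=\{\lambda\}$.

**Corollary 1.** *Theorems 1 and 3 and Proposition 1 hold for contextual generalized principal-agent problems.*

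*Proof.* Let signals range over the cone generated by $X\times\{1\}$, with $|x|$ the last coordinate. Replace the condition "$x\le\lambda$" by "$x+x'\in\Lambda\times\{1\}$ for some $x'$ in the cone". The proofs use only the linearity of $u_a$ and $g_{ab}$ and the fact that this condition defines a convex polyhedron. ∎

**Stackelberg games and contracts.** When $\Lambda=X$ we may take $p=1$. So contextual Stackelberg games with an unknown linear follower utility and known anchors have regret $O(d\log\log T+d\log(2d/D))$. The same holds in the cost-context contract model of Feng, Ma, Peng and Wan (2025). There, knowing one contract that induces each rewarding action with a fixed margin reduces the regret from polynomial to doubly logarithmic.

## 8. Conclusions and Future Work

Under a margin condition, persuading heterogeneous users has the same leading regret as contextual pricing, $\Theta(d\log\log T)$, for any number of states and actions. What the platform knows about inducing each action determines the additive term. Several questions remain.

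**Exact additive terms.** Our lower bounds treat $p$, $D$ and $\gamma$ separately and leave logarithmic gaps. We also do not know whether the extra factor $d$ in Theorem 3 is needed.

**Three actions.** With unknown anchors, the additive term is polynomial in the two-action model of Section 4.1 and exponential for four actions. The case of three actions is open.

**Private types.** In our model users differ only through what the platform observes. Users who also have private types require different ideas, because a single response no longer rules out any parameter.

## Appendix. Omitted Proofs in Section 6

In each construction, ties are broken by a fixed order of the actions that favors the platform.

*Proof of Theorem 4(iii).* Let $n$ be the largest even integer below $d$. The first $n$ coordinates of $w^*$ form a uniform vector $z\in\{\pm1\}^n$. State $0$ has probability $p$, and the $2n$ states $(k,\pm)$ share the rest equally. For a posterior $\mu$, put $y_k=\mu(k,+)-\mu(k,-)$.

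Action $\star$ gives the platform $1$ and the user $(\mu(0)+\langle z,y\rangle)/3$. For each $b\in\{0,\pm1\}^n$ with at most $n/2$ nonzero entries, there is an action that gives the platform $0$ and the user $(\langle b,y\rangle+\frac{1-\mu(0)}4)/3$. State $0$ is a $(p,\frac13)$-anchor for $\star$. Pooling the states $(k,z_k)$ also induces $\star$, so $\mathrm{OPT}\ge(1-p)/2\ge0.49$.

Call a posterior *heavy* if $\mu(0)>\frac1{10}$, and *light* otherwise. In any scheme, heavy posteriors have total probability at most $10p$.

For a light posterior, let $y'$ be $y$ with its $n/2$ largest entries in absolute value set to zero. The user takes $\star$ only if $\langle z,y'\rangle\ge\frac18$. Since $\|y'\|_2^2\le\|y'\|_\infty\|y'\|_1\le2/n$, Hoeffding's inequality shows that a fixed light posterior induces $\star$ with probability at most $e^{-n/256}$.

Repeat this context for $T_0=\min\{T,\lfloor10^{-5}n/p\rfloor\}$ rounds. By Markov's inequality, with probability at least $0.9$ there are at most $n/1000$ heavy rounds.

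Fix all randomness other than $z$. The choice among actions other than $\star$ does not depend on $z$. So, until a light posterior first induces $\star$, the run is determined by one bit for each heavy round. The runs with at most $n/1000$ heavy rounds thus involve a list of at most $T_02^{n/1000}$ light posteriors, and this list is independent of $z$. For large $C$, the probability that any light posterior induces $\star$ is therefore at most
$$0.1+T_0\,2^{n/1000}e^{-n/256}\le0.2 .$$
The platform's expected payoff in each of the $T_0$ rounds is then at most $10p+0.2\le0.3$. ∎

*Proof of Theorem 4(iv).* Let $N=\lfloor1/(16\gamma)\rfloor\ge8$. A random choice gives $z_1,\dots,z_N\in\{\pm1\}^\ell$, with $\ell=O(\log N)$, whose pairwise inner products are at most $\ell/2$. Let a block of $\ell$ coordinates of $w^*$ equal $z_J$, for a uniform index $J$.

There are $N$ rare states. Rare state $j$ has probability $1/(2N)$ and $\delta_j=(\langle z_J,z_j\rangle/\ell-\frac34)/2$. So $\delta_J=\frac18$, and $\delta_j\le-\frac18$ for $j\neq J$. One common state has probability $\frac12$ and $\delta=-1/(8N)$. All $\xi_i$ equal $1$. Condition (5) holds, and pooling $J$ with the common state shows that $\mathrm{OPT}\ge\frac12$.

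An accepted signal must give $J$ positive mass and at least half of its rare mass. So a fixed signal is accepted for at most two values of $J$. By following the run in which every signal is rejected, we see that an acceptance occurs within $\lfloor N/8\rfloor$ rounds with probability at most $\frac14$. Each of these rounds has expected regret at least $\frac14$. Repeating with $\lfloor(d-1)/\ell\rfloor$ independent blocks, or until the horizon ends, proves the claim. ∎

*Proof of Theorem 4(v).* Let $\Delta=160D\le\frac14$. Write $w^*=(z,1)$, and use the norm $\max\{\|z\|_2,|w_d|\}$. A standard packing bound gives at least $(c_0/D)^{(d-2)/2}$ unit vectors in $\mathbb R^{d-1}$ with pairwise inner products at most $1-2\Delta$. Keep $N$ of them, $z_1,\dots,z_N$, where $N$ is the smaller of their number and $\lfloor\sqrt T\rfloor$. The parameter $z$ is either $0$ or one of the $z_j$.

Context $j$ is shown $\lfloor T/N\rfloor$ times. Let $\chi=(1-\Delta-\langle z,z_j\rangle)/2$. Then $\chi=-\Delta/2$ if $z=z_j$, and $\chi\in[\Delta/2,1]$ otherwise. Identify a posterior with the probability $\mu$ of state $2$, and let the prior be $0.9$. The utilities are as follows.

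| Action | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $4\times$ user's utility | $\chi(0.6-\mu)$ | $0$ | $\mu-0.7$ | $2\mu-1.5$ |
| Platform's utility | $0$ | $1-\mu$ | $0$ | $1/2$ |

If $\chi>0$, the posteriors $0,\ 0.65,\ 0.75,\ 1$ are $(\frac1{10},D)$-anchors for actions $1,2,3,4$. If $\chi<0$, they are such anchors for actions $2,1,3,4$. In both cases the user takes action $4$ whenever $\mu\ge0.8$. Call a realized posterior below $0.8$ a *probe*.

If $\chi>0$, the responses do not depend on the size of $\chi$, we have $\mathrm{OPT}=\frac12$, and a probe earns at most $0.4$. If $\chi<0$, full revelation earns $0.55$.

Let $\pi_j$ be the probability under $z=0$ that context $j$ is ever probed. If $\sum_j\pi_j\ge N/20$, the regret under $z=0$ is at least $N/200$.

Otherwise some $\pi_j\le\frac1{20}$. The runs under $z=0$ and $z=z_j$ coincide until context $j$ is first probed. So under $z=z_j$, each round with context $j$ earns at most $\frac12+\frac1{40}$ in expectation, and the regret is at least $\lfloor T/N\rfloor/40\ge N/40$. ∎
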